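\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\xst}{\xi_{\mathrm{std}}}

\begin{document}

\title[Lens spaces obtained by Legendrian surgery on a knot]
{Lens spaces obtained by Legendrian surgery on a knot in the standard 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all contact lens spaces obtained by Legendrian surgery on a knot in the standard contact 3-sphere. The list is larger than the one conjectured by Etnyre and Roy. We also determine which symplectic fillings of lens spaces with $b_2=1$ have handle decompositions without 1-handles. The new surgeries are constructed by Legendrian handle slides on a torus.
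\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
A classical problem in $3$-dimensional topology asks which lens spaces arise by integral surgery on a knot in $\Sp^3$.
Moser \cite{Moser} found the surgeries on torus knots, Berge \cite{Berge} constructed twelve families of examples, and Greene \cite{Greene1} proved that Berge's list of lens spaces is complete.
Throughout, $L(p,q)$ is the oriented manifold obtained by $(-p/q)$-surgery on the unknot, where $p\geq 2$.
This paper treats the contact version of the problem, which was studied by Etnyre and Roy \cite{ER}.
\begin{problem}\label{problem:1}
Which contact lens spaces are obtained by Legendrian surgery on a knot in $(\Sp^3,\xst)$?
\end{problem}
Legendrian unknots give all tight contact structures on $L(p,1)$.
A Legendrian negative torus knot $T(c,-d)$ with the maximal Thurston--Bennequin invariant $-cd$ gives a contact structure on $L(cd+1,c^2)$, and these knots are classified in \cite{EH}.
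Etnyre and Roy \cite[Theorem~1.9]{ER} found a third family, on $L(3n^2+3n+1,3n+1)$.
They conjectured that there are no further examples \cite[Conjecture~1.10]{ER}, and made the corresponding conjecture for the traces of the surgeries \cite[Conjecture~1.13]{ER}.

We give a complete answer to Problem~\ref{problem:1}.
\begin{thm}\label{thm:1}
A contact lens space is obtained by Legendrian surgery on a knot in $(\Sp^3,\xst)$ if and only if it is contactomorphic to one of the following:
\begin{enumerate}[\rm(1)]
\item the result of Legendrian surgery on a Legendrian unknot;
\item the result of Legendrian surgery on a Legendrian $T(c,-d)$ with $\tb=-cd$, where $c,d\geq 2$ are coprime;
\item the universally tight $L(p,q)$, where $q^2+q+1\equiv 0 \pmod p$.
\end{enumerate}
\end{thm}

Up to orientation, the lens spaces in (3) are those of Berge's family VII, which comes from the knots on the fiber surface of a trefoil.
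They include the third family of Etnyre and Roy, and infinitely many others.
\begin{cor}\label{cor:1}
Conjectures 1.10 and 1.13 of \cite{ER} fail for infinitely many lens spaces, one of which is $L(39,16)$.
\end{cor}

Let us compare this with earlier work.
Geiges and Onaran \cite{GO} realized every tight contact structure on $L(ns^2-s+1,s^2)$ by one Legendrian surgery, allowing the contact structure on $\Sp^3$ to be overtwisted.
In Problem~\ref{problem:1}, by contrast, the trace of the surgery is a Stein filling with $b_2=1$.
Minimal symplectic fillings of lens spaces were classified by Lisca \cite{Lisca} in the universally tight case, and by Etnyre--Roy \cite{ER} and Christian--Li \cite{CL} in general.
A filling with $b_2=1$ is built from $\Sp^1\times\D^3$ and two 2-handles along torus knots \cite[Lemma~1.7]{ER}, so the issue is whether its 1-handle can be removed.
We write $W(u_1,u_2)$ for this manifold, where $u_i=(n_i,a_i)$ is the class of the $i$-th torus knot and $n_i>0$ is its winding number (see Section~\ref{KirbyTorus}).

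\begin{thm}\label{thm:2}
Every minimal symplectic filling $W$ of a contact lens space with $b_2(W)=1$ is diffeomorphic to some $W(u_1,u_2)$ with $\delta=n_1a_2-n_2a_1\geq 0$, and the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $W$ has a handle decomposition without 1-handles;
\item $W$ is diffeomorphic to the trace of Legendrian surgery on a knot in $(\Sp^3,\xst)$;
\item one of $n_1,n_2,\delta$ equals $1$.
\end{enumerate}
\end{thm}
For example, the filling $W((2,1),(3,4))$ of $L(43,10)$ is simply connected, but it needs a 1-handle even when 3-handles are allowed.

For $\delta=1$, we remove the 1-handle by carrying out the Euclidean algorithm with the Legendrian handle slide of Ding and Geiges \cite{DG}.
Smooth slides of attaching circles drawn on a surface are used to cancel 1-handles in \cite{MY}, for example; as there, we do not need to record the twisting that the slides produce.
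For the converse we use Greene's changemaker argument \cite{Greene1,Greene2}.
Jo, Park and Park \cite{JPP} applied that argument to certain lens spaces bounding $4$-manifolds with $b_2=1$.
Our results concern the contact manifolds and the traces; we do not classify the knots themselves.

Section~\ref{Basics} recalls Legendrian surgery and tight contact structures on lens spaces.
Section~\ref{Kirbydiagram} sets up smooth and Legendrian diagrams on a torus, and Section~\ref{Fillings} expresses the classification of fillings in these terms.
The theorems and the corollary are proved in Section~\ref{Proofs}.

\section{Basics of Legendrian surgery}\label{Basics}
We collect the standard facts that we need; see \cite{GS} for background.
Contact structures are positive, and contactomorphisms are not required to preserve coorientations.

\textit{Legendrian surgery} on a Legendrian link is surgery with framing one less than the contact framing.
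If the link lies in the boundary of a Stein domain, then attaching the corresponding 2-handles gives a Stein domain \cite{Eliashberg1}.
For a knot in $\partial\D^4$, this domain is the \textit{trace} of the surgery.
A Stein domain is a minimal symplectic filling and has tight boundary, and $\xst$ is the only tight contact structure on $\Sp^3$ \cite{Eliashberg2}.

Write $p/q=[c_1,\ldots,c_s]=c_1-1/(c_2-\cdots)$, where $0<q<p$ and $c_i\geq 2$.
A \textit{Legendrian chain} for $L(p,q)$ is a linear chain of Legendrian unknots in $(\Sp^3,\xst)$ whose $i$-th component has $\tb=1-c_i$.
It is \textit{consistent} if all stabilizations of all its components have the same sign.
By Giroux \cite{Giroux} and Honda \cite{Honda}, every tight contact structure on $L(p,q)$ is obtained by Legendrian surgery on a Legendrian chain.
It is universally tight exactly when the chain is consistent, and the universally tight structure is unique up to contactomorphism.

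We also recall that $L(p,q)$ and $L(p,q')$ are orientation-preservingly diffeomorphic if and only if $q'\equiv q^{\pm1}\pmod p$, and that the Heegaard torus of a lens space is unique up to isotopy \cite{Bonahon}.

\section{Kirby diagrams}\label{Kirbydiagram}
Let $T=\R^2/\Z^2$ have coordinates $(x,z)$, and put $m=(0,1)\in H_1(T)$.
We regard $\Sp^1\times\Sp^2$ as $T\times[-\infty,\infty]$ with the circles of class $m$ collapsed at both ends.
The interval has coordinate $y$, and the orientation is $dx\wedge dy\wedge dz$.
The circles $y=-\infty$ and $y=\infty$ are the \textit{lower} and \textit{upper cores}.
Each sphere $\{x=\mathrm{const}\}$ is a belt sphere for the 1-handle of $\Sp^1\times\D^3$.

The plane field $\ker(dz-y\,dx)$ extends to the standard contact structure on $\Sp^1\times\Sp^2$.
We use the \textit{shears} $(x,y,z)\mapsto(x,y+j,z+jx)$, $j\in\Z$, and the involutions
\[
\iota_1(x,y,z)=(-x,y,-z),\qquad \iota_2(x,y,z)=(x,-y,-z).
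\]
These are contactomorphisms, and they extend to diffeomorphisms of $\Sp^1\times\D^3$.
The map $\iota_1$ reverses both cores, and $\iota_2$ exchanges them.

\subsection{A Kirby diagram on parallel tori}\label{KirbyTorus}
Let $u_i=(n_i,a_i)$, $i=1,2$, be primitive vectors with $n_i>0$, and let $y_1<y_2$.
Take a simple closed curve of class $u_i$ in the torus $y=y_i$, with framing one less than the framing given by the torus.
We define $W(u_1,u_2)$ by attaching 2-handles to $\Sp^1\times\D^3$ along these two curves, and we put
\[
\delta=\det(u_1,u_2)=n_1a_2-n_2a_1.
\]
The group $\pi_1(W(u_1,u_2))$ is cyclic of order $\gcd(n_1,n_2)$.
Shears preserve $n_1,n_2,\delta$, while $\iota_2$ exchanges $n_1$ and $n_2$ and preserves $\delta$.
With a single curve of class $u=(n,a)$, the same construction gives a rational homology ball $W(u)$.

Surgery on such a curve of class $u$ changes the product structure by a Dehn twist.
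More precisely, a curve of class $w$ below the surgery is isotopic to a curve of class
\begin{equation}\label{eq:twist}
\tau_u(w)=w-\det(u,w)\,u
\end{equation}
above it.
Indeed, the lower copy of $w$ minus the upper copy is $-\det(u,w)$ times the meridian of the surgery curve, and the surgery identifies this meridian with $u$.

\begin{lem}\label{lem:boundary}
For $n\geq 2$ we have $\partial W(u)=L(n^2,na-1)$.
The group $H_1(\partial W(u_1,u_2))$ is $\Z/p\Z$, where
\[
p=n_1^2+n_2^2+\delta n_1n_2.
\]
If $\delta\geq0$, then $\partial W(u_1,u_2)=L(p,q)$ for an integer $q$ satisfying
\begin{equation}\label{eq:q}
n_2\,q\equiv-(n_2+\delta n_1)\pmod p.
\end{equation}
\end{lem}
\begin{proof}
A torus above the surgery curves splits the boundary into two solid tori, and the upper one has meridian $m$.
View the upper solid torus as the exterior of an unknot.
With our orientation, this unknot has meridian $(-1,0)$ and longitude $m$.
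Hence the boundary is $L(p,q)$ if the meridian of the lower solid torus is $\pm(p,q)$ with $p\geq 2$.
By \eqref{eq:twist}, this meridian is $-\tau_u(m)=(n^2,na-1)$ for $W(u)$, and
\[
-\tau_{u_2}\tau_{u_1}(m)=n_1u_1+(n_2+\delta n_1)u_2-m=(p,q)
\]
for $W(u_1,u_2)$.
Applying $\det(u_2,\cdot)$ to the last equality gives \eqref{eq:q}.
\end{proof}

A \textit{path} is a sequence $v_0=-m,v_1,\ldots,v_k,v_{k+1}=m$ in $\Z^2$ such that $\det(v_l,v_{l+1})=1$ and $v_1,\ldots,v_k$ have positive first coordinates.
The slopes of $v_1,\ldots,v_k$ are then increasing.
Define integers $r_1,\ldots,r_k$ by $v_{l-1}+v_{l+1}=r_lv_l$, and let $N(r)$ be the result of surgery on a linear chain of unknots with these framings.

\begin{lem}\label{lem:path}
There is an orientation preserving diffeomorphism $N(r)\to\Sp^1\times\Sp^2$ taking the $0$-framed meridian of the $l$-th unknot to a curve of class $v_l$ in a torus $y=y_l$, with the framing given by the torus, where $y_1<\cdots<y_k$.
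\end{lem}
\begin{proof}
As the boundary of a linear plumbing, $N(r)$ is a row of $k$ circle bundles over annuli, closed off by two solid tori.
The fiber $\mu_l$ of the $l$-th bundle is the meridian of the $l$-th unknot, and nearby fibers give its $0$-framing.
With suitable orientations, $\mu_l$ and $\mu_{l+1}$ form a basis of the homology of the intervening torus, and $\mu_{l-1}+\mu_{l+1}=r_l\mu_l$.
Here $\mu_0$ and $\mu_{k+1}$ are the meridians of the solid tori.
Sending $\mu_l$ to $v_l$ gives the diffeomorphism.

To check the orientation, note that $(-1)$-surgery on $\mu_l$ replaces $r_l$ by $r_l+1$.
This agrees with $\tau_{v_l}(v_{l-1})+v_{l+1}=(r_l+1)v_l$, whereas the opposite orientation would give $r_l-1$.
\end{proof}

\subsection{A Legendrian diagram on a torus}\label{Fronts}
We describe a Legendrian link that misses the cores by its \textit{front}, the projection to $T$.
The coordinate $y$ is the slope $dz/dx$ of the front.
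A deformation of fronts in which no two branches become tangent, other than at cusps, gives a Legendrian isotopy.

Let $\Lambda_u$ be the Legendrian knot whose front is the closed straight line through the origin in the direction $u=(n,a)$.
It lies in the torus $y=a/n$, and its contact framing is the framing given by this torus.
Thus $W(u)$ is the Stein domain obtained by attaching a handle along $\Lambda_u$.
For $\delta>0$, the link $\Lambda_{u_1}\cup\Lambda_{u_2}$ gives a Stein structure on $W(u_1,u_2)$.
For $\delta=0$ we use two parallel lines.

We will use the following handle slide \cite[Proposition~1]{DG}.
Let $K\cup M$ be a Legendrian link.
Suppose that a rectangle meets its front in a horizontal strand of $M$ and a strand of $K$ above it.
Let $M'$ be the translate of $M$ by a small $-\varepsilon$ in the $z$-direction.
Cut a short arc out of each of $K$ and $M'$ in the rectangle.
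Join the two left ends by a cusp pointing right, and the two right ends by a cusp pointing left.
Both cusps are placed at the height of $M'$, so the upper branch of each crosses $M$ once.
The resulting knot $K'$ is Legendrian isotopic to $K$ in the manifold obtained by Legendrian surgery on $M$.
Therefore $K\cup M$ and $K'\cup M$ define the same contact $3$-manifold and the same smooth $4$-manifold.

\section{Fillings of lens spaces}\label{Fillings}
An \textit{admissible zero tuple} is a tuple $r=(r_1,\ldots,r_k)$ of nonnegative integers with $[r_l,\ldots,r_k]>0$ for $l\geq2$ and $[r_1,\ldots,r_k]=0$.
For such a tuple, $N(r)$ is diffeomorphic to $\Sp^1\times\Sp^2$.

\begin{thm}[\cite{Lisca}]\label{thm:Lisca}
Let $p/(p-q)=[b_1,\ldots,b_k]$ with $b_l\geq 2$, and let $W$ be a minimal symplectic filling of the universally tight $L(p,q)$.
Then there is an admissible zero tuple $r$ with $r_l\leq b_l$ such that $W$, as an oriented manifold, is obtained from $\Sp^1\times\D^3$ by attaching $(-1)$-framed 2-handles along $b_l-r_l$ meridians of the $l$-th unknot in $N(r)$, for each $l$.
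\end{thm}

Every admissible zero tuple comes from a path.
Indeed, start with $v_0=-m$ and $v_1=(1,0)$, and put $v_{l+1}=r_lv_l-v_{l-1}$.
The first coordinates $\nu_l$ satisfy $\nu_{l-1}/\nu_l=[r_l,\ldots,r_k]$, so $\nu_1,\ldots,\nu_k>0$ and $v_{k+1}=m$.
By Lemma~\ref{lem:path}, a filling in Theorem~\ref{thm:Lisca} is therefore some $W(u)$ if $b_2=0$, and some $W(u_1,u_2)$ with $\delta\geq0$ if $b_2=1$.

\begin{thm}[{\cite[Theorems 1.1 and 1.22]{ER}, \cite{CL}}]\label{thm:ER}
Let $W$ be a minimal symplectic filling of the contact lens space given by a Legendrian chain $\mathcal C$.
\begin{enumerate}[\rm(i)]
\item $W$ is diffeomorphic to a minimal symplectic filling of the universally tight structure on the same lens space.
\item There is a set $S$ of components of $\mathcal C$ with the following properties.
The chains that make up $\mathcal C-S$ are consistent, and $W$ is diffeomorphic to a boundary connected sum of minimal symplectic fillings of the contact lens spaces given by these chains, with 2-handles attached along the components in $S$.
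\end{enumerate}
\end{thm}

In (ii), $b_2(W)$ is the sum of $|S|$ and the second Betti numbers of the summands.
If $\mathcal C$ is not consistent, then $S$ is nonempty and $b_2(W)\geq1$.
In particular, the contact structure on $\partial W(u)$ is universally tight.

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{Proofs}
The proofs rest on three lemmas.
We call a Legendrian chain \textit{special} if it has one component, or if deleting one of its end components leaves a consistent chain for a lens space $L(n^2,na-1)$, where $0<a<n$ are coprime.

\begin{lem}\label{lem:1}
Suppose that $\delta\geq 0$ and that one of $n_1,n_2,\delta$ equals $1$.
Then there is a Legendrian knot in $(\Sp^3,\xst)$ whose Legendrian surgery has trace diffeomorphic to $W(u_1,u_2)$, preserving orientation.
\end{lem}

\begin{lem}\label{lem:2}
If $n_1,n_2,\delta\geq2$, then every handle decomposition of $W(u_1,u_2)$ has a 1-handle.
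\end{lem}

\begin{lem}\label{lem:3}
The contact lens space given by a special chain is as in \textup{(1)} or \textup{(2)} of Theorem~\ref{thm:1}.
\end{lem}

We first deduce the results of the introduction, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The first assertion follows from Theorem~\ref{thm:ER}(i) and the paragraph after Theorem~\ref{thm:Lisca}.
Lemma~\ref{lem:1} shows that (c) implies (b), and (b) clearly implies (a).
Assume (a).
Then $W$ is simply connected, so $\gcd(n_1,n_2)=1$.
If $\delta=0$, then $u_1=u_2$ and $n_1=n_2=1$.
If $\delta>0$, then (c) follows from Lemma~\ref{lem:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose that $(L(p,q),\xi)$ is obtained by Legendrian surgery on a knot, and let $W$ be the trace.
This is a minimal filling with $b_2=1$ and without 1-handles.
Let $\mathcal C$ be a Legendrian chain giving $\xi$.

\smallskip
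\textit{Case 1: $\xi$ is not universally tight.}
We show that $\mathcal C$ is special, so that Lemma~\ref{lem:3} applies.
In Theorem~\ref{thm:ER}(ii), the set $S$ consists of one component $U$, and the summands are rational homology balls of the form $W(u)$.
If $U$ is an end component, then $\mathcal C$ is special by Lemma~\ref{lem:boundary}.

Suppose that $U$ is not an end component.
Then $W$ is obtained from $W(u_1)\,\natural\,W(u_2)$, where $n_1,n_2\geq2$, by attaching a 2-handle along $U$.
The knot $U$ is the connected sum of cores of Heegaard solid tori in $\partial W(u_1)$ and $\partial W(u_2)$.
Equivalently, $W$ is obtained by gluing $W(u_1)$ and $W(u_2)$ along tubular neighborhoods of these cores.
By the uniqueness of Heegaard tori, and after applying $\iota_1$ and $\iota_2$ if necessary, we may assume that the upper core of $W(u_1)$ is glued to the lower core of $W(u_2)$, preserving $x$.
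The gluing is then a shear, which we absorb into $u_2$.
The two copies of $\Sp^1\times\D^3$ combine to one, so $W$ is diffeomorphic to $W(u_1,u_2)$.
In particular, $\gcd(n_1,n_2)=1$.

We compute $\delta$ from the order $p$.
Let $-c\leq-2$ be the framing of $U$.
Read away from $U$, the two chains of $\mathcal C-U$ have continued fractions $n_i^2/(n_ih_i-1)$ for some $0<h_i<n_i$.
Here we use that the inverse of $na-1$ modulo $n^2$ is $n(n-a)-1$.
Expanding the determinant of the linking matrix along the row of $U$ gives
\[
p=cn_1^2n_2^2-(n_1h_1-1)n_2^2-(n_2h_2-1)n_1^2=n_1^2+n_2^2+\delta'n_1n_2,
\]
where $\delta'=cn_1n_2-h_1n_2-h_2n_1\geq n_1+n_2$.
By Lemma~\ref{lem:boundary}, $n_1^2+n_2^2+\delta n_1n_2=\pm p$.
The minus sign would make $n_1n_2$ divide $2(n_1^2+n_2^2)$, and hence divide $2$, which is impossible.
Thus $\delta=\delta'\geq2$, contradicting Lemma~\ref{lem:2}.

\smallskip
\textit{Case 2: $\xi$ is universally tight.}
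By Theorems~\ref{thm:Lisca} and~\ref{thm:2}, we have $W=W(u_1,u_2)$ as oriented manifolds, where $\delta\geq0$ and one of $n_1,n_2,\delta$ equals $1$.
We may assume that $q$ satisfies \eqref{eq:q}.

If $\delta=1$, then $p=n_1^2+n_1n_2+n_2^2$ is coprime to $n_2$.
The residue $\zeta=n_1/n_2$ satisfies $\zeta^2+\zeta+1\equiv0$, and \eqref{eq:q} gives
\begin{equation}\label{eq:zeta}
q\equiv-1-\zeta\equiv\zeta^{-1}\pmod p.
\end{equation}
So we are in case (3).

Otherwise, using $\iota_2$, we may assume that $n_2=1$.
Then $p=n_1^2+\delta n_1+1$, and \eqref{eq:q} gives $q\equiv n_1^2$.
If $n_1=1$, the lens space is $L(p,1)$, whose chain has one component.
If $n_1\geq2$, a shear arranges that $0<a_1<n_1$.
Then $u_2=(1,j)$ with $j\geq1$, so $\delta=n_1j-a_1$ and
\[
\frac{p}{n_1^2}=(j+1)-\frac{n_1a_1-1}{n_1^2}.
\]
In both cases the consistent chain is special, and Lemma~\ref{lem:3} applies.

\smallskip
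It remains to realize the contact manifolds in (3).
Let $q^2+q+1\equiv0\pmod p$, and put $\omega=e^{2\pi i/3}$.
Since $\Z[\omega]$ is a principal ideal domain, the kernel of the ring homomorphism $\Z[\omega]\to\Z/p\Z$ sending $\omega$ to $q$ has a generator $n_1-n_2\omega$.
After multiplying by a unit, we have $n_1,n_2\geq0$.
Taking the norm gives $p=n_1^2+n_1n_2+n_2^2$.
The quotient is a nontrivial cyclic group, so $n_1$ and $n_2$ are coprime and positive.
Choose $a_1,a_2$ with $\delta=1$.
Since $n_1\equiv qn_2$, the calculation \eqref{eq:zeta} shows that $\partial W(u_1,u_2)=L(p,q)$.

By Lemma~\ref{lem:1}, some contact structure $\xi$ on $L(p,q)$ is obtained by Legendrian surgery on a knot.
If $\xi$ is universally tight, we are done.
If not, its chain is special by Case 1.
The consistent chain with the same framings is then special as well, so Lemma~\ref{lem:3} realizes the universally tight structure.
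\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Let $b\equiv5\pmod 6$ be positive, put $p=b^2+2b+4$, and choose $q$ with $2q\equiv b\pmod p$.
Then $q^2+q+1\equiv0\pmod p$, so $L(p,q)$ occurs in Theorem~\ref{thm:1}.
For $b=5$ we get $L(39,22)=L(39,16)$.
Since $3$ divides $p$, this number is not of the form $3n^2+3n+1$.
It suffices to show that $L(p,q)$ is not $L(cd+1,c^2)$ for coprime $1\leq c\leq d$; the case $c=1$ covers $L(p,1)$.

If it were, then $c^4+c^2+1\equiv0\pmod{cd+1}$.
Multiplying by $d^2$ gives
\[
c^2+d^2+1=\kappa(cd+1)
\]
for an integer $\kappa\geq1$.
Replacing $d$ by $d'=\kappa c-d$ gives another coprime solution.
We have $d'\geq0$ because $\kappa(cd'+1)>0$.
Also $d'<d$, because $dd'=c^2+1-\kappa\leq c^2$ and $(1,1)$ is not a solution.
Repeating this, we reach the pair $(0,1)$, so $\kappa=2$.
Hence $d=c+1$ and $p=c^2+c+1$.
This gives $(2c+1)^2=(2b+2)^2+9$, which is impossible for $b\geq5$.
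\end{proof}

We turn to the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:1}]
It is enough to change the Legendrian attaching link, by handle slides and Legendrian isotopies, until one component meets a belt sphere transversely in one point.
The 2-handle along that component then cancels the 1-handle, and together with the 0-handle they form a Stein domain diffeomorphic to $\D^4$.
Its boundary is $(\Sp^3,\xst)$, and the other component is the required knot.
If $n_1=1$ or $n_2=1$, no change is needed, so we assume that $\delta=1$.

Let $(u,v)$ be a basis of $\Z^2$ in which both vectors have positive first coordinates.
We say that a Legendrian link $K\cup M$ has \textit{type $(u,v)$} if the fronts of $K$ and $M$ agree with those of $\Lambda_u$ and $\Lambda_v$ outside a small convex disk about the origin, which meets each of the two lines in one segment.
Inside the disk the fronts are arbitrary.
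The dilations $(x,y,z)\mapsto(\lambda x,y,\lambda z)$ preserve the contact structure and the straight rays.
Hence a Legendrian isotopy makes the disk as small as we wish.

We claim that if the first coordinate of $u$ is larger than that of $v$, then one handle slide and a Legendrian isotopy change a link of type $(u,v)$ into a link of type $(u-v,v)$.
This proves the lemma.
Indeed, $\Lambda_{u_1}\cup\Lambda_{u_2}$ has type $(u_1,u_2)$, and $n_1,n_2$ are coprime.
By the Euclidean algorithm we reach a type in which one vector has first coordinate $1$.
The corresponding component meets the sphere $x=1/2$ once.

To prove the claim, make a real linear change of the coordinates $(x,z)$ that preserves vertical lines.
Such a change acts on fronts and induces a contactomorphism.
We may thus write $T=\R^2/(\Z u+\Z v)$ with
\[
v=(1,0),\qquad u=(\ell,1),\qquad \ell>1.
\]
Take $\rho>0$ sufficiently small in terms of $\ell$.
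We may assume that outside the square $[-\rho,\rho]^2$ the front of $M$ is the line $z=0$ and the front of $K$ is the line $x=\ell z$.

Over the interval $2\rho\leq x\leq5\rho$, the strand of $K$ leaving the square lies directly above $M$.
Slide $K$ over $M$ there as in Section~\ref{Fronts}, with $\varepsilon\ll\rho/\ell$, placing the cusps at $(3\rho,-\varepsilon)$ and $(4\rho,-\varepsilon)$.
Put $R=[-3\rho,3\rho]^2$.
Outside $R$, the front of the new knot $K'$ is a single arc containing the second cusp.
The lower branch of this cusp runs along $z=-\varepsilon$ to the copy of $R$ centered at $(1,0)$.
The upper branch has positive slope and runs to the copy of $R$ centered at $(\ell,1)$.

Write the part of the upper branch with $-\varepsilon\leq z\leq1-3\rho$ as a graph $x=g_0(z)$.
The function $g=g_0$ satisfies
\begin{equation}\label{eq:g}
g'(z)>0\ \text{ for } z>-\varepsilon,\qquad 4\rho\leq g(z)\leq1-4\rho\ \text{ for } z\leq3\rho.
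\end{equation}
Put $C=4\ell/(\ell-1)$.
Choose another function $g_1$ satisfying \eqref{eq:g} such that
\begin{itemize}
\item $g_1-g_0$ is constant near $z=-\varepsilon$, and $g_1(-\varepsilon)=1-5\rho$;
\item $g_1(z)=1+(\ell-1)z$ for $4\rho\leq z\leq1-C\rho$;
\item $g_1=g_0$ near $z=1-3\rho$.
\end{itemize}
These conditions are compatible with monotonicity, since
\[
g_1(1-C\rho)=\ell-4\ell\rho<\ell-3\ell\rho=g_0(1-3\rho).
\]

Move the upper branch through the graphs of $g_t=(1-t)g_0+tg_1$.
A neighborhood of the cusp is translated to the right, and we shorten the lower branch accordingly.
Every $g_t$ satisfies \eqref{eq:g}.
Its graph is embedded in $T$, since $z$ is injective on it, and it misses the interior of $R$.
It crosses the rest of the front only once, where it meets $M$ transversely.
So this deformation is a Legendrian isotopy of $K'\cup M$.
At its end, outside a disk of radius $O(\rho)$ about the origin, the front of $K'$ is the segment from $(1,0)$ to $(\ell,1)$.
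This segment is the front of $\Lambda_{u-v}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
Suppose that $W=W(u_1,u_2)$ has a handle decomposition without 1-handles.
Then $W$ is simply connected, $\gcd(n_1,n_2)=1$, and $H_2(W)\cong\Z$.
Let $p$ be as in Lemma~\ref{lem:boundary}.

\smallskip
\textit{Step 1: a closed definite $4$-manifold.}
After a shear we have $0<a_1<n_1$, so $u_1$ and $u_2$ lie in the open first quadrant.
Start with the path $-m,(1,0),m$.
As long as $u_1$ or $u_2$ lies in the interior of the cone spanned by two consecutive vectors $t',t''$, insert $t=t'+t''$ between them.
We call $t$ a \textit{child} of $t'$ and of $t''$.
By the Euclidean algorithm, this process ends with a path $v_0,\ldots,v_{k+1}$ containing $u_1$ and $u_2$.
The inserted vectors are $v_2,\ldots,v_k$.

Put $b_l=r_l+1$ if $v_l\in\{u_1,u_2\}$, and $b_l=r_l$ otherwise.
An inserted vector starts with $r_l=1$, the vector $v_1$ starts with $r_1=0$, and each child adds $1$.
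Every inserted vector other than $u_1,u_2$ has a child, and $v_1$ has the children $(1,1)$ and $(2,1)$.
Hence $b_l\geq2$ for all $l$.

Let $X$ be the linear plumbing with framings $-b_1,\ldots,-b_k$.
By Lemma~\ref{lem:path} and two blow-downs, $\partial X=-\partial W$.
Put $Z=X\cup W$, which is closed and simply connected.
To turn $W$ upside down, we mirror the surgery diagram of $\partial W$ and add a $0$-framed meridian to each of its two attaching circles \cite[Section~5.5]{GS}.
These circles now have framing $+1$, and we blow them down.
Thus $Z$ is obtained from $X$ by attaching two $(-1)$-framed 2-handles, along meridians of the unknots corresponding to $u_1$ and $u_2$, followed by a 3-handle and a 4-handle.

Let $\Z^{k+1}$ have the orthonormal basis $f_1,f_2,e_{v_2},\ldots,e_{v_k}$.
Put $e_{v_1}=0$, and for $t\in\{v_1,\ldots,v_k\}$ define
\[
A_t=e_t-\sum_{s\text{ a child of }t}e_s,\qquad
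B_t=\begin{cases}A_t+f_i&\text{if }t=u_i,\\ A_t&\text{otherwise.}\end{cases}
\]
Induction on the insertions shows that $A_{v_l}^2=r_l$, that $A_{v_l}\cdot A_{v_{l+1}}=-1$, and that all other products of distinct $A_t$ vanish.
So the vectors $B_t,f_1,f_2$ have the negative of the linking matrix of the 2-handles of $Z$, suitably oriented, as their Gram matrix.
They span $\Z^{k+1}$.
Since the intersection form $Q_Z$ is nondegenerate, this identifies $(H_2(Z),-Q_Z)$ with $\Z^{k+1}$, and $H_2(X)$ with the span of the $B_t$.
Let $\sigma\in\Z^{k+1}$ be the image of a generator of $H_2(W)$.
Then $\sigma\cdot\sigma=p$, and $\sigma\cdot B_t=0$ for all $t$.

\smallskip
\textit{Step 2: the changemaker condition.}
Let $\|\sigma\|_1$ be the sum of the absolute values of the coordinates of $\sigma$.
We claim that
\begin{equation}\label{eq:change}
\parbox{0.8\textwidth}{every integer between $0$ and $\|\sigma\|_1$ is the sum of the absolute values of some of the coordinates of $\sigma$.}
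\end{equation}
This is Greene's condition \cite{Greene2}.
We include the argument because $W$ may have 3-handles.

The 2-handles of the given decomposition generate $H_2(W)$.
After handle slides, one of them represents a generator.
With the 0-handle, it forms the trace $N\subset\operatorname{Int}W$ of $(-p)$-surgery on a knot $J$.
Since $H_*(W,N)=0$, the manifolds $\partial N$ and $\partial W$ are homology cobordant and have the same correction terms \cite{OS1}.

For $j\equiv p\pmod 2$ with $|j|\leq p$, let $\mathfrak s_j$ be the spin$^c$ structure on $W$ with $\langle c_1(\mathfrak s_j),\sigma\rangle=j$.
The surgery formula of Ni and Wu \cite[Proposition~1.6]{NW} gives
\[
d(-\partial W,\mathfrak s_j)=\frac14\Bigl(\frac{j^2}{p}-1\Bigr)-2V_{(p-|j|)/2},
\]
where $V_0\geq V_1\geq\cdots\geq0$ are integers associated with the mirror of $J$.
By \cite[Corollary~1.5]{OS2}, the same correction term is the maximum of $(c_1(\mathfrak s)^2+k)/4$ over the spin$^c$ structures $\mathfrak s$ on $X$ that agree with $\mathfrak s_j$ on the boundary.
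These are the restrictions of the spin$^c$ structures on $Z$ that extend $\mathfrak s_j$.
As $c_1(\mathfrak s_j)^2=-j^2/p$, we obtain
\[
\max\,\{\,k+1-\chi\cdot\chi\mid\chi\in(1+2\Z)^{k+1},\ \chi\cdot\sigma=j\,\}=-8V_{(p-|j|)/2}.
\]
Thus $V_{(p-|j|)/2}=0$ exactly when $j=\chi\cdot\sigma$ for some $\chi\in\{\pm1\}^{k+1}$.
This holds for $j=\|\sigma\|_1$, which is at most $p$.
By monotonicity, it holds for all $j$ of the same parity with $|j|\leq\|\sigma\|_1$.
Finally, $(\|\sigma\|_1-\chi\cdot\sigma)/2$ is a sum of absolute values of coordinates of $\sigma$.
This proves \eqref{eq:change}.

\smallskip
\textit{Step 3: the coordinates of $\sigma$.}
Let $\nu_l$ be the first coordinate of $v_l$.
The vector $\sum_l\nu_lA_{v_l}$ is orthogonal to every $A_t$, so it is zero.
Hence $\sum_l\nu_lB_{v_l}=n_1f_1+n_2f_2$, and therefore
\[
\sigma\cdot f_1=\kappa n_2,\qquad\sigma\cdot f_2=-\kappa n_1
\]
for some integer $\kappa$.

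For an inserted vector $t=t'+t''$, where $t'$ precedes $t''$, let $C_t$ be the cone spanned by $t'$ and $t''$.
The ray through $t$ divides it into two closed \textit{halves}.
Two distinct cones $C_s,C_t$ either have disjoint interiors, or one lies in a half of the other.
Define $h_t(\alpha t'+\beta t'')=\min(\alpha,\beta)$ on $C_t$, and $h_t=0$ outside $C_t$.
This function vanishes outside the interior of $C_t$, and it is an integral linear form on each half.
Consequently, for an inserted vector $s$, the number $h_t(s)-h_t(s')-h_t(s'')$ is $1$ if $s=t$ and $0$ otherwise.
This number is the coefficient of $e_s$ in $\sum_lh_t(v_l)A_{v_l}$, so that sum equals $e_t$.
Pairing with $\sigma$ gives
\[
\sigma\cdot e_t=-\kappa\sigma_t,\qquad\text{where }\ \sigma_t=n_2h_t(u_1)-n_1h_t(u_2).
\]
In particular, $\kappa\neq0$ and $\|\sigma\|_1\geq2$.

If $u_1$ or $u_2$ is outside the interior of $C_t$, then $\sigma_t$ is divisible by $n_1$ or $n_2$.
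If both lie in one half of $C_t$, then $\sigma_t$ is the value of an integral linear form on $n_2u_1-n_1u_2=-\delta m$, so it is divisible by $\delta$.
In the remaining case,
\[
u_1=\alpha t'+\beta t,\qquad u_2=\gamma t+\eta t''
\]
with positive integers $\alpha,\beta,\gamma,\eta$.
By the nesting of the cones, this happens for at most one $t$.

If $t''=m$ for this $t$, then $t$ has first coordinate $1$.
So $h_t(u_2)=\gamma=n_2$, and $\sigma_t$ is divisible by $n_2$.
If $t''\neq m$, then $t'$ and $t''$ have first coordinates at least $1$, and $t$ has first coordinate at least $2$.
In this case
\[
n_1\geq3,\qquad n_2\geq3,\qquad\delta=\alpha\gamma+\alpha\eta+\beta\eta\geq3.
\]
We conclude that either no coordinate of $\sigma$ is $\pm1$, or at most one nonzero coordinate has absolute value less than $3$.
In both cases, \eqref{eq:change} fails for one of the integers $1$ and $2$.
This is a contradiction.
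\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:3}]
A chain with one component gives case (1).
Otherwise, deleting an end component leaves a chain giving the universally tight $L(n^2,na-1)$.
By Section~\ref{Fillings}, we may identify this contact manifold with $Y=\partial W(u)$, where $u=(n,a)$ and $0<a<n$.
The deleted component becomes a Legendrian knot $K\subset Y$ which is smoothly a core of a Heegaard solid torus.
After applying $\iota_2$ and a shear if necessary, which replaces $a$ by $n-a$, we may assume that $K$ is smoothly isotopic to the upper core.

We first show that a contactomorphism of $Y$ takes $K$ to $\Lambda_{(1,1)}$ or to a stabilization of it.
This follows from Honda's classification \cite[Sections 4.5 and 4.6]{Honda}; see also \cite{Min}.
The lower solid torus of $Y$ has meridional slope $s_0=(na-1)/n^2\in(0,1)$, and the upper one has meridional slope $\infty$.
Since $Y$ is tight, the dividing slope of a convex Heegaard torus lies in $(s_0,\infty)$.
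So the boundary of a standard neighborhood of $K$ has integral slope $j\geq1$.
Its complement contains a parallel convex torus with two dividing curves of slope $1$.
This torus bounds a standard neighborhood of a Legendrian knot $K_1$, and $K$ is obtained from $K_1$ by $j-1$ stabilizations.

The knot $\Lambda_{(1,1)}$ is also isotopic to the upper core and has a standard neighborhood of slope $1$.
Because $1$ is the smallest integer in $(s_0,\infty)$, Honda's classification says that gluing in such a neighborhood gives a bijection between the isotopy classes of tight structures on the lower solid torus with this boundary condition and those on $Y$.
The complements of the two neighborhoods are therefore contactomorphic, compatibly with their boundary markings.
This gives a contactomorphism of $Y$ taking $K_1$ to $\Lambda_{(1,1)}$.

We may now regard $K$ as a Legendrian knot in $\Sp^1\times\Sp^2$ lying above $\Lambda_u$.
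As a framed link, $\Lambda_u\cup K$ is the attaching link of $W(u,v)$, where $v=(1,j)$.
Put $\delta=\det(u,v)>0$.
Perform the surgery on $K$ first.
Since $K$ is smoothly the upper core, the result is $(\Sp^3,\xst)$.
In this sphere, $\Lambda_u$ lies on a Heegaard torus with meridians $m$ and $\tau_v^{-1}(m)=m+v$, which it meets $n$ and $n+\delta$ times.
It is therefore a torus knot $T(n,\pm(n+\delta))$.
Its contact framing is the framing given by the torus, so $\tb=\pm n(n+\delta)$.
By Lemma~\ref{lem:boundary}, $|\tb-1|=n(n+\delta)+1$, and hence the sign is negative.
This is case (2).
\end{proof}

\end{document}
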